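\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Twists, knot traces and topologically slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every knot with Arf invariant zero acquires trivial Alexander polynomial after one full twist, of either prescribed sign, along a suitable circle linking it once. Thus the conjecture of Akbulut and Kirby (1978) that such a knot can be twisted to a slice knot, which fails smoothly, is true in the topological category. We also give an exact criterion for any number of full twists. By the same method, every knot with Arf invariant zero is smoothly concordant to a knot whose $+1$-trace is diffeomorphic to that of a topologically slice knot.
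\end{abstract}

\maketitle

\section{Introduction}
Twisting a knot along an unknotted circle which links it once preserves the Arf invariant, and so does passing to another knot with the same $\pm1$-surgery. In this paper we prove that a single full twist preserves nothing else in the Seifert form. This settles the topological case of the twisting conjecture of Akbulut and Kirby. We then adapt the construction to knots with diffeomorphic traces, where we can also prescribe the smooth concordance class of one of the two knots.

\subsection{Twisting to slice knots}
Let $K$ be a knot in $S^3$, and let $c$ be an unknot with $\mathrm{lk}(K,c)=\pm1$. The $(-1/n)$-surgery on $c$ puts $n$ full twists into the strands of $K$ passing through $c$. We call this operation an \emph{$(n,1)$-twist}. The following conjecture appears in the 1978 version of Kirby's problem list \cite{K}; see also \cite[Conjecture 1]{Ka}.

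\begin{conjecture}[Akbulut and Kirby]\label{conj}
Every knot with Arf invariant zero can be changed by a $(-1,1)$-twist into
\begin{itemize}
\item[(A)] an algebraically slice knot,
\item[(B)] a slice knot,
\item[(C)] the unknot.
\end{itemize}
\end{conjecture}

Kaplan \cite{Ka} proved (A). As he notes, if (B) holds for $K$, then the $+1$-surgery on $K$ bounds an acyclic 4-manifold. The positive torus knot $T_{2,7}$ has Arf invariant zero, and its $+1$-surgery has non-zero correction term \cite{OS}. Hence (C) and the smooth version of (B) are false.

There remains (B) for locally flat disks. It does not follow from (A), because algebraically slice knots need not be topologically slice \cite{CG}. One of its consequences is known: a knot with Arf invariant zero bounds a locally flat disk in a punctured $\mathbb{CP}^2$ representing a generator of the second homology (see \cite{FMNOPR, KPRT}). We prove the statement itself.

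\begin{theorem}\label{thm:AK}
Let $\varepsilon=\pm1$. For a knot $K$ in $S^3$, the following are equivalent.
\begin{enumerate}
\item $\Arf(K)=0$.
\item An $(\varepsilon,1)$-twist changes $K$ into a knot with Alexander polynomial one.
\item An $(\varepsilon,1)$-twist changes $K$ into a topologically slice knot.
\end{enumerate}
\end{theorem}

More generally, we can prescribe the Seifert form of the new knot, and we can allow any number of twists. Let $\Delta_K$ be the Conway-normalized Alexander polynomial and $\sigma_K$ the Levine--Tristram signature function.

\begin{definition}
Let $n$ be a non-zero integer. Two knots $K$ and $J$ are \emph{$n$-matched} if $\Arf(K)=\Arf(J)$ and
\[
\Delta_K(\omega)=\Delta_J(\omega),\qquad \sigma_K(\omega)=\sigma_J(\omega)\qquad\text{whenever }\omega^n=1 .
\]
\end{definition}

\begin{theorem}\label{thm:twist}
Let $n\neq0$, and let $J$ be a knot whose $|n|$-fold cyclic branched cover is a homology sphere. A knot $K$ can be changed by an $(n,1)$-twist into a knot S-equivalent to $J$ if and only if $K$ and $J$ are $n$-matched.
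\end{theorem}

The hypothesis on $J$ is empty for $n=\pm1$, and the unknot satisfies it for every $n$. So the theorem determines, for every $n$, which knots can be $(n,1)$-twisted to a knot with Alexander polynomial one. For other work on the Alexander invariants of twisted knots, see Nakanishi \cite{N}.

\subsection{Application to knot traces}
The \emph{$n$-trace} $X_n(K)$ is the 4-ball with a 2-handle attached along $K$ with framing $n$. Its boundary is the $n$-surgery $S^3_n(K)$. Knots which are not concordant can have diffeomorphic traces, as Akbulut \cite{A} and Lickorish \cite{Li} first showed for non-zero framings. Our second result shows how freely such pairs can be chosen. Put $a_2(K)=\frac12\Delta_K''(1)$.

\begin{theorem}\label{thm:trace}
Let $n$ and $J$ be as in Theorem~\ref{thm:twist}, and let $K$ be $n$-matched with $J$. Then there are a knot $K'$ smoothly concordant to $K$ and a knot $J'$ S-equivalent to $J$ such that $X_n(K')$ and $X_n(J')$ are diffeomorphic. If $a_2(K)=a_2(J)$, then $K'$ can be chosen S-equivalent to $K$ as well.
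\end{theorem}

For $n=\pm1$ both hypotheses are necessary, because the Rokhlin and Casson invariants of $S^3_{\pm1}(K)$ are $\Arf(K)$ and $\pm a_2(K)$. Taking $J$ to be the unknot gives the following.

\begin{corollary}\label{cor:surgery}
Let $\varepsilon=\pm1$. Every knot $K$ with $\Arf(K)=0$ is smoothly concordant to a knot whose $\varepsilon$-trace is diffeomorphic to the $\varepsilon$-trace of a knot with Alexander polynomial one. In particular, $S^3_\varepsilon(K)$ is smoothly homology cobordant to the $\varepsilon$-surgery on a topologically slice knot.
\end{corollary}

Thus the smooth homology cobordism class of the $+1$-surgery carries no obstruction to topological sliceness other than the Rokhlin invariant.

We can also take $K$ to be the unknot. A knot is \emph{smoothly $n$-shake slice} if a generator of the second homology of its $n$-trace is represented by a smoothly embedded sphere. For examples which are not slice, see \cite{A, Li, CR}. We determine all Seifert forms of such knots for $n=\pm1$.

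\begin{corollary}\label{cor:shake}
A knot is S-equivalent to a smoothly $\varepsilon$-shake slice knot, where $\varepsilon=\pm1$, if and only if its Arf invariant vanishes. For any $n\neq0$, a knot which is $n$-matched with the unknot is S-equivalent to a smoothly $n$-shake slice knot.
\end{corollary}

Our proofs use the surgery description of knots due to Levine \cite{Le} and Rolfsen \cite{R}. We alter the surgery curves by commutator braids, which are familiar from the theory of finite type invariants (cf.\ \cite{H}). The alteration is trivial in two Dehn fillings of a link exterior, while in a third it changes the equivariant linking matrix by a prescribed amount. For $|n|>1$ we use the surgery groups of cyclic groups, as Feller, Miller, Nagel, Orson, Powell and Ray \cite{FMNOPR} do in their study of locally flat spheres in traces. We obtain diffeomorphic traces by canceling one 1-handle in two ways, a known device (see \cite{A, Li, P}). The idea of arranging that one of two knots with a common surgery is visibly concordant to a given knot appears in Yasui \cite{Y}.

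\section{Preliminaries and notation}\label{sec:prelim}
All knots and manifolds are oriented. Let $\Lambda=\Z[t^{\pm1}]$. In a group ring the bar denotes the involution inverting group elements, and $B^*$ is the conjugate transpose of a matrix $B$. We write $e_{ij}$ for the matrix units, and $H_k$ for the block sum of $k$ copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For handle calculus we refer to \cite{GS}.

\subsection{Hermitian matrices}
Let $\mathcal H$ be the set of matrices $A=A^*$ over $\Lambda$ with $\det A(1)=\pm1$. For $A\in\mathcal H$ and $|\omega|=1$, put
\[
\Delta_A=\frac{\det A}{\det A(1)},\qquad \sigma_A(\omega)=\sign A(\omega)-\sign A(1),
\]
and define the integer $a_2(A)$ by $\Delta_A(e^s)=1+a_2(A)s^2+O(s^4)$. Under block sum, $\Delta_A$ is multiplicative, while $\sigma_A$ and $a_2$ are additive.

The matrices $A$ and $P^*AP$ with $P\in GL(\Lambda)$ are \emph{congruent}. Two matrices are \emph{stably congruent} if they become congruent after block sum with unimodular symmetric integer matrices. The three invariants above depend only on the stable congruence class.

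A symmetric Laurent polynomial $p$ has the form $b+\bar b$ exactly when $p(1)$ is even. Hence $A\in\mathcal H$ can be written as $\Psi+\Psi^*$ exactly when $A(1)$ has even diagonal. In this case we call $A$ \emph{even}.

\subsection{Surgery links}\label{subsec:surgery}
Let $Y$ be a solid torus or $T^2\times[0,1]$. A \emph{surgery link} in $Y$ is a framed link $\gamma=\gamma_1\cup\dots\cup\gamma_k$ with null-homotopic components, together with lifts $\tilde\gamma_i$ to the universal cover. Its \emph{matrix} is the hermitian matrix over $\Z[\pi_1Y]$ with entries
\[
\sum_{h\in\pi_1Y}\mathrm{lk}(\tilde\gamma_i,h\tilde\gamma_j)\,h ,
\]
where self-linking is measured by the framing. We only use links whose matrix becomes unimodular when all group elements are set equal to $1$. Surgery on such a link changes neither $H_1(Y)$ nor the homology classes of boundary curves.

Suppose that surgery on $\gamma$ turns a solid torus into the exterior of a knot $K\subset S^3$, and let $t$ be the generator corresponding to the meridian. We then say that the matrix $A\in\mathcal H$ of $\gamma$ \emph{presents} $K$. It is the equivariant intersection form of the 4-manifold obtained from $S^1\times D^3$ by attaching 2-handles along $\gamma$, whose boundary is $S^3_0(K)$. The following facts are standard (see \cite{Le}, \cite[Chapter 7]{R} and \cite{BF}); the last sentence uses Trotter's theorem \cite{Tr} that the Blanchfield form determines the S-equivalence class.

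\begin{lemma}\label{lem:present}
If $A$ presents $K$, then $A$ is a presentation matrix of the Blanchfield form of $K$. Moreover $\Delta_K=\Delta_A$, $\Arf(K)\equiv a_2(A)\pmod 2$, and, up to a universal sign, $\sigma_K(\omega)=\sigma_A(\omega)$ whenever $\Delta_K(\omega)\neq0$. Knots presented by stably congruent matrices are S-equivalent.
\end{lemma}

\subsection{The Hopf link exterior}\label{subsec:hopf}
Fix a Hopf link $U\cup c$ in $S^3$ with linking number $1$, and let $N$ be its exterior. Let $x\in\pi_1N$ be the meridian of $U$, which is also the longitude of $c$. Let $y$ be the meridian of $c$, which is also the longitude of $U$. We write $N=S^1\times S^1\times[0,1]$, where the two circles represent $x$ and $y$.

A Dehn filling of one boundary component of $N$ is a solid torus. If a surgery link in $N$ has matrix $A(x,y)$, then its matrix in this solid torus is the image of $A(x,y)$ under the map of fundamental groups. Indeed, both matrices can be computed from the same null-homotopies of the components in $N$.

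Let $V_0=S^1\times(\text{an arc})\times[0,1]\subset N$. This solid torus is isotopic in $S^3-U$ to the exterior of $U$. An \emph{unknotting link} for a knot $K$ is a surgery link $\gamma\subset V_0$ which is a $\pm1$-framed unlink in $S^3$, and whose surgery turns $U$ into $K$. Every knot has one, made of the crossing circles of a set of crossing changes that unknots it. Its matrix $A(t)$ presents $K$, and its matrix in $N$ is $A(x)$. By adding split $\pm1$-framed unknots, we can replace $A$ with $A\oplus D$ for any diagonal matrix $D$ with diagonal entries $\pm1$.

\begin{lemma}\label{lem:ball}
Let $V$ be either of the two solid tori obtained by filling a boundary component of $N$ along $x$. Surgery on an unknotting link does not change $V$, up to diffeomorphism relative to the boundary.
\end{lemma}
\begin{proof}
The union of $V_0$ and a 2-handle attached along $x$ is a ball in $V$. The surgery replaces it with the union of the exterior of $K$ and a 2-handle attached along the meridian. This is again a ball.
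\end{proof}

\section{A classification of hermitian matrices}\label{sec:algebra}
Fix $n>0$, and consider the ideals
\[
I_r=(t-1)^r(t^n-1)\Lambda\qquad(r=0,1,2).
\]
We write $A\equiv_rA'$ if $A'-A=B+B^*$ for a matrix $B$ with entries in $I_r$. We write $A\approx_rA'$ if
\begin{equation}\label{eq:approx}
A\oplus S\equiv_r P^*(A'\oplus S')P
\end{equation}
for some $P\in GL(\Lambda)$ and some unimodular symmetric integer matrices $S,S'$. This is an equivalence relation on $\mathcal H$ which respects block sums. We denote the empty matrix by $0$. Since odd indefinite unimodular forms are diagonalizable, we may always take $S$ to be diagonal in \eqref{eq:approx}.

The aim of this section is the following proposition.

\begin{proposition}\label{prop:algebra}
Let $A,A'\in\mathcal H$, and assume that $\Delta_{A'}$ is a unit in $\Lambda/I_0$. Suppose that $a_2(A)\equiv a_2(A')\pmod2$, and that $\Delta_A(\omega)=\Delta_{A'}(\omega)$ and $\sigma_A(\omega)=\sigma_{A'}(\omega)$ whenever $\omega^n=1$. Then the following hold.
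\begin{enumerate}
\item $A\approx_1A'$, and $a_2(A)\equiv a_2(A')\pmod{2n}$.
\item If $a_2(A)=a_2(A')$, then $A\approx_2A'$.
\end{enumerate}
\end{proposition}

We first explain how to pass from one ideal to the next.

\begin{lemma}\label{lem:lift}
Let $E\in\mathcal H$, and let $H=H_k$.
\begin{enumerate}
\item If $E\equiv_0H$, then $E$ is congruent to a matrix $E'$ with $E'\equiv_1H$.
\item If $E\equiv_1H$, then $2n$ divides $a_2(E)$. If in addition $a_2(E)=0$, then $E$ is congruent to a matrix $E'$ with $E'\equiv_2H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=0$ or $1$, let $f=(t-1)^r(t^n-1)$, and write $E=H+fB+\bar fB^*$. Then $E(1)=H$, so $E=\Psi+\Psi^*$ for some $\Psi$. For $P=I+fX$ we have
\[
P^*EP=H+C+C^*,\qquad C=f(B+EX)+f\bar f\,X^*\Psi X .
\]
Since $\bar f(1)=0$, the entries of $C$ lie in $I_{r+1}$ provided that $X(1)=-H^{-1}B(1)$. It therefore suffices to show that $-H^{-1}B(1)$ belongs to
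\[
\mathcal Q=\{X(1)\mid I+fX\in GL_{2k}(\Lambda)\}.
\]
Taking products and inverses of the matrices $I+fX$ shows that $\mathcal Q$ is an additive group. It contains every integer matrix of square zero, and in particular $e_{ij}$ and $e_{ii}+e_{ij}-e_{ji}-e_{jj}$ for $i\neq j$. Hence it contains every integer matrix of trace zero.

For $r=0$ we also have $e_{11}\in\mathcal Q$, because $I+fe_{11}=\mathrm{diag}(t^n,1,\dots,1)$. Then $\mathcal Q$ contains all integer matrices, which proves (1).

For $r=1$ we have $E(e^s)=H+ns^2(B(1)+B(1)^T)+O(s^3)$. Taking determinants gives
\[
a_2(E)=2n\tr(H^{-1}B(1)),
\]
and (2) follows.
\end{proof}

The next lemma is where the Arf invariant enters.

\begin{lemma}\label{lem:even}
If $A\in\mathcal H$ and $a_2(A)$ is even, then $A$ is stably congruent to a matrix $E$ with $E(1)=H_k$ for some $k$.
\end{lemma}
\begin{proof}
After a stabilization, $A(1)$ is odd and indefinite of signature $1$. So we may assume that
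\[
A=\begin{pmatrix}\alpha&\beta^*\\ \beta&E_0\end{pmatrix},\qquad \alpha(1)=1,\quad \beta=(t-1)\beta_1,\quad E_0(1)=H_l .
\]
Subtract from the first basis vector the vector $(t-1)H_l^{-1}\beta_1(1)$, which lies in the span of the other basis vectors. This does not change $A(1)$ or $E_0$, and it makes $\beta$ divisible by $(t-1)^2$. Call the new first basis vector $e$. Write $\alpha=1+zd$, where $z=(t-1)(t^{-1}-1)$ and $d=\bar d$. Since $\det A\equiv\alpha\det E_0$ modulo $(t-1)^4$, we have
\[
a_2(A)=a_2(E_0)-d(1).
\]
The matrix $E_0$ is even, so $E_0-H_l=B+B^*$ with $B$ divisible by $t-1$. Both parts of Lemma~\ref{lem:lift}, applied with $n=1$, show that $a_2(E_0)$ is even. Hence $d(1)$ is even, and $d=b+\bar b$ for some $b\in\Lambda$.

Now pass to $A\oplus H_1$, and let $g,g'$ be the basis of the new summand. The vector
\[
e'=e+(t-1)g-(t-1)b\,g'
\]
has self-pairing $\alpha-z(b+\bar b)=1$, so it spans an orthogonal summand. Projecting the other basis vectors gives a basis of the orthogonal complement. Since $e'=e$ at $t=1$, the matrix $E$ of this complement satisfies $E(1)=H_{l+1}$.
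\end{proof}

We use two facts about the ring $\Lambda/I_0=\Z[\Z/n]$.
\begin{itemize}
\item $SK_1(\Z[\Z/n])=0$. That is, a matrix of determinant one is stably a product of elementary matrices (see \cite{O}).
\item An element of the simple surgery group $L^s_0(\Z[\Z/n])$, with trivial orientation character, is zero if its signatures at all $n$-th roots of unity, including $1$, vanish (\cite{W6}; see also \cite{HT}).
\end{itemize}
For $n=1$ the next lemma needs neither fact, since an even matrix $E$ with $E(1)=H_k$ already satisfies $E\equiv_0H_k$.

\begin{lemma}\label{lem:trivial}
Let $A\in\mathcal H$. Suppose that $a_2(A)$ is even, and that $\Delta_A(\omega)=1$ and $\sigma_A(\omega)=0$ whenever $\omega^n=1$. Then $A\approx_10$, and $2n$ divides $a_2(A)$. If $a_2(A)=0$, then $A\approx_20$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:even}, we may assume that $A=\Psi+\Psi^*$ and $A(1)=H_k$. The hypothesis on $\Delta_A$ says that $\det A\equiv\pm1$ modulo $I_0$. So the reduction of $\Psi$ is a non-singular quadratic form over $\Z[\Z/n]$, and it is simple by the first fact. All its signatures equal $\sign A(1)=0$. By the second fact it represents zero in $L^s_0(\Z[\Z/n])$.

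Let $\Psi_m$ be the block sum of $m$ copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By the definition of the surgery group \cite[Chapter 5]{W}, there are an integer $m$ and matrices $P,X$ over $\Z[\Z/n]$ such that
\[
P^*(\Psi\oplus\Psi_m)P=\Psi_{k+m}+X-X^* ,
\]
where $P$ is invertible with trivial Whitehead torsion. After increasing $m$, the matrix $P$ is a product of elementary matrices and a diagonal matrix with entries $\pm t^i$. Hence it lifts to $GL(\Lambda)$. Lift $X$ arbitrarily. Over $\Lambda$ the two sides of the equation then differ by a matrix with entries in $I_0$. Adding conjugate transposes, we obtain
\[
P^*(A\oplus H_m)P\equiv_0H_{k+m}.
\]
The claims now follow from Lemma~\ref{lem:lift}, since stable congruence preserves $a_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
The matrix $A'$ is invertible modulo $I_0$. It is therefore invertible modulo $I_0^3$, and so modulo $I_2\supset I_0^3$. Choose a matrix $Q$ over $\Lambda$ such that $QA'-I$ has entries in $I_2$, and put $C=-Q^*A'Q\in\mathcal H$. Then $\sigma_C(\omega)=-\sigma_{A'}(\omega)$ whenever $\omega^n=1$. Moreover
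\[
\Delta_{A'\oplus C}=p\bar p,\qquad\text{where } p=\det(QA')\in1+I_2 .
\]
In particular $a_2(A'\oplus C)=0$, as $(t-1)^3$ divides $p-1$. Lemma~\ref{lem:trivial} gives $A'\oplus C\approx_20$.

The same lemma applies to $A\oplus C$, for which $a_2=a_2(A)-a_2(A')$. It shows that $2n$ divides this number, and that $A\oplus C\approx_r0$, with $r=1$ in case (1) and $r=2$ in case (2). Therefore $A\approx_rA\oplus C\oplus A'\approx_rA'$.
\end{proof}

\section{Brunnian modifications of surgery links}\label{sec:geometry}
We now realize the relation $\equiv_1$ by twisting, and the relation $\equiv_2$ by knots with a common trace. From here on $n$ is any non-zero integer, and the ideals $I_r$ are those associated with $|n|$.

\begin{lemma}\label{lem:move}
Suppose that $N$ is the exterior of a link $L_1\cup L_2$ in a closed 3-manifold $M$, with meridians $m_1,m_2\in\pi_1N$. Let $\gamma$ be a surgery link in $N$, let $i,j$ be indices, possibly equal, and let $q\in\Z[\pi_1N]$.
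\begin{enumerate}
\item If $m_2-1$ divides $q$, then we can modify the component $\gamma_i$ so that $qe_{ij}+\bar qe_{ji}$ is added to the matrix, and the framed isotopy class of $\gamma$ in $M-L_1$ is unchanged.
\item If $(m_1-1)(m_2-1)$ divides $q$, then we can do this so that the framed isotopy class of $\gamma$ in $M-L_2$ is also unchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (2). By iteration, it suffices to treat $q=\pm h(m_1-1)(m_2-1)$ with $h\in\pi_1N$. Join a base point to $L_1$, $L_2$, $\gamma_j$ and $\gamma_i$ by four arcs forming an embedded tree. A neighborhood of this tree can be written as $D^2\times[0,1]$ so that it meets $L_1\cup L_2\cup\gamma$ in four vertical strands, with the strands of $\gamma$ framed by a constant horizontal vector.

The disk $D^2$ punctured at the first three strands has free fundamental group on meridians $a,b,m$, in this order. We take the fourth strand as base point. Replace the fourth strand with the graph of a loop representing
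\[
w=[a,[b,m]]=\bigl((ab)m(ab)^{-1}\bigr)\bigl(am^{-1}a^{-1}\bigr)\,m\,\bigl(bm^{-1}b^{-1}\bigr),
\]
still framed by the constant horizontal vector. The word $w$ becomes trivial when either $a$ or $b$ is set equal to $1$. The graphs of the corresponding null-homotopies give framed isotopies from the new link to the old one, in $M-L_2$ and in $M-L_1$ respectively.

The word $w$ also becomes trivial when $m=1$. By the displayed factorization, the new link is obtained from the old one by framed isotopies in $N$ and four crossing changes between the fourth and the third strands. A crossing change of sign $\delta$ between $\tilde\gamma_i$ and $g\tilde\gamma_j$ adds $\delta(ge_{ij}+g^{-1}e_{ji})$ to the matrix. Because the framing is carried along, this also holds for $i=j$. The signs and the conjugating elements in the factorization show that the sum of the four terms $\delta g$ is
\[
\pm h_0(m_1m_2-m_1+1-m_2)=\pm h_0(m_1-1)(m_2-1)
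\]
for some $h_0\in\pi_1N$. Orientation conventions only affect the factor $\pm h_0$, since $m_1^{-1}-1=-m_1^{-1}(m_1-1)$, and similarly for $m_2$. We can make $h_0$ arbitrary by changing the homotopy class of the arc to $\gamma_j$, and we can reverse the sign by using $w^{-1}$. This proves (2).

For (1), use the word $[b,m]$ in the same way.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $A$ be the matrix of an unknotting link for $K$, and let $A'\equiv_1A$. Then an $(n,1)$-twist changes $K$ into a knot presented by $A'$.
\end{proposition}
\begin{proof}
Let $\gamma\subset N$ be the unknotting link. Write $A'=A+fB+\bar fB^*$ with $f=(t-1)(t^n-1)$. Apply Lemma~\ref{lem:move}(2) to the link $U\cup c$ in $S^3$, once for each entry of $B$. We obtain a surgery link $\gamma'$ in $N$ with matrix
\[
A(x,y)=A(x)+(x-1)(y-1)B(x)+(x^{-1}-1)(y^{-1}-1)B(x)^* .
\]
The link $\gamma'$ is isotopic to $\gamma$ in $S^3-U$. So surgery on $\gamma'$ yields $S^3$ and turns $U$ into $K$. It is also isotopic to $\gamma$ in $S^3-c$. By Lemma~\ref{lem:ball}, the exterior of the image $c'$ of $c$ is a solid torus, so $c'$ is an unknot.

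The surgery preserves the homology classes of the curves on $\partial N$. Hence $\mathrm{lk}(K,c')=1$, and the longitude of $c'$ is $x$. The $(-1/n)$-surgery on $c'$ is thus the filling along $y^{-1}x^n$. This filling turns $N$ into a solid torus with $x=t$ and $y=t^n$. Therefore the twisted knot is presented by $A(t,t^n)=A'$.
\end{proof}

For traces we have to control three Dehn fillings of $N$ instead of two. We keep two of them fixed, and let the third change by a concordance.

\begin{proposition}\label{prop:trace}
Let $A$ be the matrix of an unknotting link for $K$, and let $A'\equiv_2A$. Then there are knots $K'$ and $J'$ with the following properties.
\begin{itemize}
\item $X_n(K')$ is diffeomorphic to $X_n(J')$.
\item $K'$ and $J'$ are presented by matrices stably congruent to $A$ and $A'$, respectively.
\item $K'$ is smoothly concordant to $K$.
\end{itemize}
\end{proposition}
\begin{proof}
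Let $\gamma=\gamma_1\cup\dots\cup\gamma_k\subset N$ be the unknotting link. Choose a matrix $C$, with entries divisible by $(t-1)^2$, such that
\[
A'=A-(t^{-n}-1)C-(t^{n}-1)C^* .
\]
Let $M\cong S^1\times S^2$ be the $0$-surgery on $c$, and let $c^*\subset M$ be the core of the surgery. Then $N$ is also the exterior of $U\cup c^*$ in $M$. Both meridians of this link are $x^{\pm1}$, and $M-c^*=S^3-c$.

\smallskip
\emph{Step 1: the surgery link.} Take a $0$-framed unlink $u=u_1\cup\dots\cup u_k$ in a small ball in $N-\gamma$. Apply Lemma~\ref{lem:move}(1) to the link $U\cup c$ in $S^3$, and modify each $u_i$ so that the $(\gamma_i,u_i)$-entry of the matrix becomes $y-1$. We continue to call the result $u$. Then:
\begin{itemize}
\item[(a)] In $S^3-U$, the link $\gamma\cup u$ is isotopic to the split union of $\gamma$ and a $0$-framed unlink.
\end{itemize}
Let $v=v_1\cup\dots\cup v_k$ consist of small $0$-framed meridians of the $u_i$. Surgery on $u\cup v$ does not change $N-\gamma$, since a $0$-framed meridian cancels a surgery curve. Next apply Lemma~\ref{lem:move}(2) to the link $U\cup c^*$ in $M$. Here the product $(m_1-1)(m_2-1)$ is a unit multiple of $(x-1)^2$. We can therefore modify $v$ to a link $v'$ such that $\gamma\cup u\cup v'$ has matrix
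\[
\mathbf A(x,y)=\begin{pmatrix}A(x)&(y-1)I&C(x)^*\\ (y^{-1}-1)I&0&I\\ C(x)&I&0\end{pmatrix},
\]
and such that the following holds.
\begin{itemize}
\item[(b)] The links $\gamma\cup u\cup v'$ and $\gamma\cup u\cup v$ are isotopic both in $M-U$ and in $M-c^*=S^3-c$.
\end{itemize}

\smallskip
\emph{Step 2: the common trace.} Let $M'$ be the result of surgery on $M$ along $\gamma\cup u\cup v'$. By (b) and Lemma~\ref{lem:ball}, the exteriors of $U$ and of $c^*$ in $M'$ are both solid tori in which $x$ bounds a disk. Hence $M'\cong S^1\times S^2$, and each of the two knots meets some sphere in $M'$ exactly once.

Identify $M'$ with $\partial(S^1\times D^3)$. Let $W$ be obtained by attaching 2-handles along $c^*$ with framing curve $y$, and along $U$ with framing curve $x^ny$. Either 2-handle cancels the 1-handle. If we cancel with the handle on $c^*$, then $U$ becomes a knot $K'$ in $S^3$ with meridian $x$ and longitude $y$. Thus $W\cong X_n(K')$. If we cancel with the handle on $U$, then $c^*$ becomes a knot $J'$ in $S^3$, which we orient so that its meridian is $x$. Then $W$ is also a trace of $J'$. The intersection form of $W$ shows that the framing is $n$.

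\smallskip
\emph{Step 3: the matrices.} The exteriors of $K'$ and $J'$ are obtained by surgery along $\gamma\cup u\cup v'$ from the fillings of $N$ along $y$ and along $x^ny$. So these knots are presented by $\mathbf A(t,1)$ and $\mathbf A(t,t^{-n})$. Splitting off the invertible lower right block shows that $\mathbf A(x,y)$ is congruent to
\[
\bigl(A(x)-(y-1)C(x)-(y^{-1}-1)C(x)^*\bigr)\oplus H_k .
\]
The two specializations are therefore congruent to $A\oplus H_k$ and $A'\oplus H_k$.

\smallskip
\emph{Step 4: the concordance.} The knot $K'$ is the image of $U$ under surgery on $S^3$ along $\gamma\cup u\cup v'$. Perform the surgery on $\gamma$ first. By (a), we then see in $S^3$ the knot $K$, a $0$-framed unlink $u$ split from $K$, and a framed link $v'$.

Attach $k$ 1-handles to $D^4$ along a ball disjoint from $K$. The new boundary, with the knot $K$ in it, is the result of the surgery on $u$. Attach 2-handles along $v'$, and call the resulting 4-manifold $Z$. The radial annulus $K\times[\frac12,1]\subset D^4$ joins $K$, in the sphere of radius $\frac12$, to $K'\subset\partial Z$.

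By (b), some diffeomorphism of $\#^kS^1\times S^2$ carries $v'$ to the standard link of $k$ circles $S^1\times\{\mathrm{pt}\}$. It extends over the 1-handlebody by the theorem of Laudenbach and Po\'enaru \cite{LP}. Hence the 2-handles cancel the 1-handles, and $Z\cong D^4$. The complement in $Z$ of the open ball of radius $\frac12$ is then $S^3\times[0,1]$, and the annulus is a smooth concordance from $K$ to $K'$.
\end{proof}

\section{Proofs of the main results}
We first check that the conditions of Theorem~\ref{thm:twist} are necessary.

\begin{lemma}\label{lem:necessary}
Suppose that an $(n,1)$-twist changes $K$ into $K_n$. Then $\Arf(K_n)=\Arf(K)$. If $\omega^n=1$, then $\Delta_{K_n}(\omega)=\Delta_K(\omega)$, and $\sigma_{K_n}(\omega)=\sigma_K(\omega)$ provided that $\Delta_K(\omega)\neq0$.
\end{lemma}
\begin{proof}
Orient the twisting circle $c'$ so that $\mathrm{lk}(K,c')=1$. Then $K\cup c'$ is link homotopic to the Hopf link \cite{M}. The crossing circles of the self-crossing changes form a surgery link in $N$ which turns $U\cup c$ into $K\cup c'$. Let $A(x,y)$ be its matrix. The knots $K$, $K_n$ and $c'$ are presented by $A(t,1)$, $A(t,t^n)$ and $A(1,t)$. The first two matrices agree at $t=\omega$, so the claims on $\Delta$ and $\sigma$ follow from Lemma~\ref{lem:present}.

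Since $A(x,y)$ is hermitian, there are integers $d_{ij}$ such that
\[
\frac{\det A(x,y)}{\det A(1,1)}=1+\sum d_{ij}\,(x^iy^j+x^{-i}y^{-j}-2).
\]
Therefore
\[
a_2(K_n)=\sum d_{ij}(i+nj)^2\equiv a_2(K)+n\,a_2(c')\pmod 2 ,
\]
and $a_2(c')=0$ because $c'$ is an unknot.
\end{proof}

In the next two proofs, let $A_K$ and $A_J$ be the matrices of unknotting links for $K$ and $J$. The first homology of the $|n|$-fold branched cover of $J$ has order $|\prod_{\omega^n=1}\Delta_J(\omega)|$. This product is the determinant of multiplication by $\Delta_J$ on $\Lambda/I_0$. So the hypothesis on $J$ says precisely that $\Delta_J$ is a unit in $\Lambda/I_0$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Necessity follows from Lemma~\ref{lem:necessary}, since $\Arf$, $\Delta$ and $\sigma$ are invariants of S-equivalence.

Conversely, let $K$ and $J$ be $n$-matched. Lemma~\ref{lem:present} and Proposition~\ref{prop:algebra}(1) give $A_K\approx_1A_J$. Thus $A_K\oplus D\equiv_1A'$, where $D$ is a diagonal unimodular integer matrix and $A'$ is stably congruent to $A_J$. The matrix $A_K\oplus D$ is again the matrix of an unknotting link for $K$. By Proposition~\ref{prop:twist}, an $(n,1)$-twist changes $K$ into a knot presented by $A'$. This knot is S-equivalent to $J$ by Lemma~\ref{lem:present}.
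\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AK}]
Theorem~\ref{thm:twist}, with $n=\varepsilon$ and $J$ the unknot, shows that (1) implies (2). Knots with Alexander polynomial one are topologically slice by Freedman's theorem \cite[Theorem 11.7B]{FQ}, so (2) implies (3). Topologically slice knots have Arf invariant zero, so (3) implies (1) by Lemma~\ref{lem:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Suppose first that $a_2(K)=a_2(J)$. Then $A_K\approx_2A_J$ by Proposition~\ref{prop:algebra}(2). As above, $A_K\oplus D\equiv_2A'$ with $A'$ stably congruent to $A_J$. Proposition~\ref{prop:trace} and Lemma~\ref{lem:present} give the knots $K'$ and $J'$, with $K'$ S-equivalent to $K$.

In general, Proposition~\ref{prop:algebra}(1) shows that $a_2(J)-a_2(K)=2nm$ for an integer $m$. Put $p=1+m(t-1)(t^n-1)$. By a theorem of Terasaka \cite{Te}, every polynomial $p\bar p$ with $p(1)=1$ is the Alexander polynomial of a smoothly slice knot $R$. Here $a_2(R)=2nm$. If $\omega^n=1$, then $\Delta_R(\omega)=1$, and hence $\sigma_R(\omega)=0$ because $R$ is slice. So $K\#R$ is concordant to $K$, is $n$-matched with $J$, and has the same $a_2$ as $J$. We apply the first case to $K\#R$.
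\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surgery}]
Apply Theorem~\ref{thm:trace} with $J$ the unknot. Then $J'$ has Alexander polynomial one, so it is topologically slice. The concordance from $K$ to $K'$ gives a smooth homology cobordism from $S^3_\varepsilon(K)$ to $S^3_\varepsilon(K')\cong S^3_\varepsilon(J')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shake}]
Let $J$ be $n$-matched with the unknot. Then $\Delta_J=1$ in $\Lambda/I_0$, so Theorem~\ref{thm:trace} applies with $K$ the unknot. The knot $K'$ is smoothly slice. A slice disk and the core of the 2-handle form a smooth sphere generating the second homology of $X_n(K')\cong X_n(J')$. Thus $J'$ is smoothly $n$-shake slice.

Conversely, suppose that a knot is smoothly $\varepsilon$-shake slice. Blowing down the sphere shows that its $\varepsilon$-surgery bounds a smooth acyclic 4-manifold. The Rokhlin invariant of this surgery, which is the Arf invariant of the knot, therefore vanishes.
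\end{proof}

\begin{example}
Let $K$ be the square knot, so that $\Delta_K=(t-1+t^{-1})^2$. This knot is slice, and its $5$-fold branched cover is a homology sphere. Nevertheless $\Delta_K(e^{2\pi i/5})\neq1$. Hence no $(5,1)$-twist changes $K$ into a knot with Alexander polynomial one, although a $(\pm1,1)$-twist does.
\end{example}

\begin{remark}
In Theorem~\ref{thm:trace} we control only the Seifert form of $J'$. This determines its topological concordance class when $\Delta_J=1$, but not in general. We do not know whether any two topological concordance classes with the same Arf invariant contain knots with diffeomorphic $+1$-traces.
\end{remark}

\end{document}
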